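# The phonon bottleneck to all orders in the Fröhlich coupling: an activation law for electron relaxation in quantum dots

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relaxation of carriers in a quantum dot coupled to longitudinal optical phonons is bounded directly from the Hamiltonian, without a kinetic equation or an approximate self-energy. For a narrow phonon band of width $2w$ centred at $E_{LO}$, and for a coupling below an explicit threshold, the lifetime of an excited level is proved to grow at least exponentially in $1/T$, uniformly in the volume of the crystal. If the level spacing misses the multiples of $E_{LO}$ by $\delta$, the activation energy of the bound approaches $E_{LO}\delta/2w$, the threshold set by energy conservation. For dispersionless phonons a bound is obtained which holds at all times, temperatures and couplings. For the two-level model of a cubic GaAs dot at 77 K, with polaron level spacings of $1.5$, $2.5$ and $3.5\,E_{LO}$, the excited-state population never falls below $0.36$, $0.71$ and $0.74$. This excludes the picosecond relaxation predicted there by the self-consistent Born approximation.

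PACS numbers: 72.10.Di, 73.21.La, 71.38.-k

## I. Introduction

The levels of a quantum dot are discrete, and the longitudinal optical (LO) phonons are nearly monochromatic. The golden rule therefore allows an excited electron to relax by LO-phonon emission only near a resonance. This is the phonon bottleneck [1,2]. Fast relaxation was nevertheless observed in many samples, and multiphonon effects were proposed as its cause.

Král and Khás [3] examined this proposal for two levels coupled to dispersionless LO phonons. They combined a Markovian kinetic equation with spectral densities from the self-consistent Born approximation. For level spacings between about one and four phonon energies they obtained relaxation times from hundreds of femtoseconds to tens of picoseconds, and they concluded that the Fröhlich coupling alone removes the bottleneck. The validity of their decoupling was left open.

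Other work points in the opposite direction. Stauber, Zimmermann and Castella [4] reduced the same kind of model to finitely many phonon modes. They showed that its exact spectrum is discrete, so that the continuous Born spectra are an artefact. Undamped motion was also found in a soluble harmonic model [5]. The resonant polarons were observed [6], and their decay is now attributed to lattice anharmonicity [7].

These results leave two questions open. First, a discrete spectrum does not by itself limit the amount of population which is transferred. Second, the discreteness is lost with any phonon dispersion. At $T>0$ the electron can absorb several phonons at one edge of the band and emit phonons at the other, so that energy can be conserved at every level spacing. Whether the bottleneck survives then depends on the sum of all multiphonon processes in an infinite thermal bath. I know of no earlier bound on this sum.

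The general theorems on slow dynamics do not supply one. Functions of a Hamiltonian with discrete spectrum remain nearly conserved under weak perturbations [8], but the explicit time-independent leakage bounds [9,10] require a bounded perturbation and a spectral gap. Both are absent here. Prethermalization theorems [11] assume bounded local terms. Quantum bottleneck theorems [12] deduce slow motion from a separating subspace of small Gibbs weight. That idea is used below, and the main task is to construct such a subspace and to estimate its weight.

The purpose of this paper is to answer both questions. Section III proves an activation law for dispersive phonons. Section IV gives a bound for dispersionless phonons at any coupling, and Section V treats the GaAs dot of Ref. [3].

## II. The model and Hamiltonian

Units with $\hbar=1$ are used, with $\omega=E_{LO}$ and $\beta=1/k_BT$. The electronic Hamiltonian $H_e$ has $d$ levels $0=E_0\le E_1\le\dots$. These may be correlated states of several carriers. The full Hamiltonian is

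$$H=H_e+H_{ph}+V,\qquad H_{ph}=\sum_{\bf q}\omega_{\bf q}b^\dagger_{\bf q}b_{\bf q},\qquad |\omega_{\bf q}-\omega|\le w. \tag{1}$$

Let $h$ be the one-phonon operator with eigenvalues $\omega_{\bf q}$, and let $b^\dagger(u)=\sum_{\bf q}u_{\bf q}b^\dagger_{\bf q}$. Any linear coupling, including both the diagonal and the off-diagonal Fröhlich terms, can be written as

$$V=\sum_{a=1}^K\left[S_a\,b^\dagger(f_a)+S_a^\dagger\,b(f_a)\right],\qquad g^2=\sum_a\|S_a\|^2. \tag{2}$$

Here the $f_a$ are orthonormal, the $S_a$ act on the electronic states, and $K\le d^2$.

The number of modes is finite but arbitrary, and no constant below depends on it. The spectrum of $H$ is then discrete, and commutator identities are understood between eigenvectors. If $N$ counts the phonons in any subspace containing the $f_a$, the Schwarz inequality gives

$$\|V\psi\|\le g\|N^{1/2}\psi\|+g\|(N+1)^{1/2}\psi\|,\qquad |(\psi,V\psi)|\le 2g\|\psi\|\,\|N^{1/2}\psi\|. \tag{3}$$

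As in Ref. [3], the dot starts in a level $|i\rangle$, and the phonons start in the state $\rho_{ph}=e^{-\beta H_{ph}}/Z_{ph}$. Let $P$ project on a group of levels containing $i$, and put $Q=1-P$. The quantity to be bounded is the population $N_Q(t)$ of the levels outside the group. In the two-level model $N_Q=1-N_1$. The detuning from the nearest multiphonon resonance is

$$\delta=\min\{|E_m-E_n-k\omega|:\ m\in P,\ n\in Q,\ k\in\mathbb Z\}\le\omega/2. \tag{4}$$

Density matrices will be written as $XX^\dagger$, with the Hilbert–Schmidt product $(X,Y)={\rm Tr}\,X^\dagger Y$ and norm $\|X\|_2$. Let $J\phi=|i\rangle\otimes\phi$ and $X_0=J\rho_{ph}^{1/2}$. Then

$$N_Q(t)=\|Qe^{-iHt}X_0\|_2^2,\qquad \|VX_0\|_2^2\le g^2(1+2\nu),\qquad \nu=\frac1{e^{\beta(\omega-w)}-1}. \tag{5}$$

The inequality holds because no mode has a thermal occupation above $\nu$.

## III. Relaxation rate

Without the coupling, the energies belonging to the two groups of levels lie in the phonon ladders

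$$\Sigma_P=\bigcup_{m\in P}\ \bigcup_{n\ge0}\ [E_m+n(\omega-w),\,E_m+n(\omega+w)]$$

and $\Sigma_Q$, which is defined in the same way. The rungs widen with $n$, so the ladders eventually overlap. They will be called *$\eta$-separated up to $E_*$* if $|\lambda-\lambda'|\ge\eta$ for all $\lambda\in\Sigma_P$ and $\lambda'\in\Sigma_Q$ with $\min(\lambda,\lambda')\le E_*+\omega$.

**Theorem 1.** *Let $0<\kappa\le1/10$, $0<g,w\le\kappa\omega/(5\sqrt K)$ and $\beta\omega\ge1$. Let the ladders be $\eta$-separated up to $E_*\ge\omega$, with $8w\le\eta\le\omega/2$. Then for all $t\ge0$*

$$\sqrt{N_Q(t)}\le17\,\frac g\eta\sqrt{\frac{E_*}\omega}+C\sqrt{(1+wt)\,\vartheta}, \tag{6}$$

*where*

$$\vartheta=(20K\beta\omega)^{2E_*/\omega}\,e^{-\beta E_A},\qquad E_A=(1-2\kappa)E_*-E_i-\omega. \tag{7}$$

Here and below $C$ denotes constants which depend only on $d$ and $\kappa$. The first term in (6) describes the reversible dressing of the electron and does not grow with time. The second limits the relaxation rate to a multiple of $w\vartheta$.

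In the proof we put

$$\mu=\tfrac32\sqrt{E_*/\omega},\qquad s=2g\mu,\qquad \Omega=(1+\kappa)\omega,\qquad L=\lceil4\beta E_*\rceil,\qquad \zeta=e^{-2.2\beta E_*}.$$

We may assume $s\le\eta/4$ and $\vartheta<1$, since (6) is trivial otherwise. We shall use the theorem of Bhatia, Davis and McIntosh [13]: if the spectra of two Hermitian matrices $A$ and $A'$ are at a distance of at least $r$, then for every $Y$

$$\|Y\|\le\frac\pi{2r}\,\|AY-YA'\|. \tag{8}$$

*The modes near the dot.* As in the chain representation of a bath [14], define

$$\mathcal K_k={\rm span}\{h^jf_a:\ 0\le j<k,\ 1\le a\le K\}.$$

The modes in $\mathcal K=\mathcal K_{2L}$ are called inner, and those orthogonal to $\mathcal K$ are called outer. The number of inner modes is $D\le10K\beta E_*$. Since $4\ln2>2.2$,

$$(\mu+\sqrt D)\,2^{-L}\le C\zeta. \tag{9}$$

The block of $h$ leading from the inner to the outer modes vanishes on $\mathcal K_{2L-1}$. Its rank is at most $K$ and its norm is at most $w$. Its singular value decomposition gives

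$$H=H_{in}+H_{out}+B,\qquad B=\sum_{a\le K}t_a\left[b^\dagger(u_a)b(v_a)+b^\dagger(v_a)b(u_a)\right], \tag{10}$$

with $0\le t_a\le w$. The $u_a$ are orthonormal inner modes orthogonal to $\mathcal K_L$, and the $v_a$ are orthonormal outer modes. The operator $H_{in}$ contains $H_e$, $V$ and the inner phonons, whose one-phonon operator $h_{in}$ is the compression of $h$ to $\mathcal K$.

Let $N$ count the inner phonons. By (3),

$$H_{in}+\omega\ge(1-\kappa)\,\omega\,(N+1). \tag{11}$$

On the spectral subspace $H_{in}\le E_*$, the norms of $(N+1)^{1/2}$ and $V$ are therefore at most $\mu$ and $s$. The spectral projectors of $H_{in}$ are denoted by $\chi_I$, and $\Theta_E=\chi_{(E,\infty)}$.

The first lemma states that a phonon created far from the dot adds an energy close to $\omega$, whatever the state of the dot.

**Lemma 1.** *Let $u\in\mathcal K$ be orthogonal to $\mathcal K_L$, with $\|u\|\le1$. Let ${\rm dist}(I,I'+\omega)\ge4w$, and let $I$ or $I'$ lie in $(-\infty,E_*]$. Then $\|\chi_I\,b^\dagger(u)\,\chi_{I'}\|\le\mu2^{-L}$.*

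*Proof.* It is enough to treat bounded sets, for which the projectors have finite rank. Put $Y_j=\chi_I\,b^\dagger((h_{in}-\omega)^ju)\,\chi_{I'}$. For $j<L$ the vector $(h_{in}-\omega)^ju$ is orthogonal to every $f_a$, so its creation operator commutes with $V$. Hence

$$H_{in}Y_j-Y_j(H_{in}+\omega)=Y_{j+1}.$$

By (8), $\|Y_j\|\le\|Y_{j+1}\|/2w$. Finally $\|Y_L\|\le\mu w^L$. ∎

In particular, for such $u$ and for $E\le E_*$,

$$\|\Theta_E\,b^\dagger(u)(1-\Theta_{E-\Omega})\|\le C\zeta,\qquad \|\Theta_E\,b(u)(1-\Theta_E)\|\le C\zeta. \tag{12}$$

*The dressed levels.* A normalized eigenvector $\phi$ of $H_{in}$ with eigenvalue at most $E_*$ has $\|V\phi\|\le s$. The eigenvalue is thus within $s$ of the spectrum of $H_{in}-V$, and so within $s$ of exactly one of the two ladders. This defines spectral projectors $\Pi_P$ and $\Pi_Q$ with

$$\Pi_P+\Pi_Q+\Theta_{E_*}=1.$$

We apply (8) to the identity $(H_{in}-V)Q\Pi_P-Q\Pi_PH_{in}=-QV\Pi_P$, with a cutoff on $H_{in}-V$ which is afterwards removed. The two spectra are at least $\eta-s$ apart. The same holds with $P$ and $Q$ exchanged, so that

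$$\|Q\Pi_P\|,\ \|P\Pi_Q\|\le\frac\pi2\,\frac s{\eta-s}\le2.1\,\frac s\eta. \tag{13}$$

A shift by $\omega$ maps each ladder into itself, and $\eta-2s\ge4w$. Lemma 1 then gives

$$\|\Pi_P\,b^\dagger(u_a)\Pi_Q\|,\ \|\Pi_P\,b(u_a)\Pi_Q\|\le C\zeta. \tag{14}$$

Up to these small terms, the system can pass from $\Pi_P$ to $\Pi_Q$ only through the subspace $\Theta_{E_*}$.

*The weight of the high-energy states.* Let $\rho=e^{-\beta H}/Z$ be the Gibbs state of the coupled system, with averages $\langle\cdot\rangle$, and let $\Psi=\rho^{1/2}$. Define

$$a(E)=\|(N+1)^{1/2}\Theta_E\Psi\|_2,\qquad z(E)=\max_{v\perp\mathcal K,\ \|v\|\le1}\|\Theta_E\,b(v)\Psi\|_2. \tag{15}$$

**Lemma 2.** *Every normalized mode $v$ has $\langle b^\dagger(v)b(v)\rangle\le2$. Moreover,*

$$a(E_*)^2+z(E_*-\Omega)^2\le C\,e^{2\kappa\beta\omega}(20K\beta\omega)^{2E_*/\omega}e^{-(1-2\kappa)\beta E_*}. \tag{16}$$

The proof is given in Appendix A. The right-hand side vanishes as $T\to0$. This is possible because the virtual phonons of the polaron are already included in $H_{in}$.

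*The initial state.* The next lemma allows the equilibrium estimate (16) to be used at all times.

**Lemma 3.** *There is an $X$ with $\|X\|_2\le1$ and $\|X-X_0\|_2\le\sqrt3\,g/\eta$ such that*

$$XX^\dagger\le M\rho,\qquad M=d\,e^{\beta(E_i+\eta+\kappa\omega)}.$$

*Proof.* Take matrix elements between eigenvectors of $H$, with energies $\mathcal E_m$, and of $H_{ph}$, with energies $e_n$. Put $\lambda_{mn}=\mathcal E_m-e_n-E_i$. Since $\nu\le1$, Eq. (5) gives

$$\sum_{m,n}\lambda_{mn}^2|(X_0)_{mn}|^2=\|VX_0\|_2^2\le3g^2.$$

Define $X_{mn}=\min\{1,e^{-\beta(\lambda_{mn}-\eta)}\}(X_0)_{mn}$. Only elements with $\lambda_{mn}>\eta$ are reduced, and both norm bounds follow. Next,

$$X=Z_{ph}^{-1/2}\,e^{-\beta(H-E_i-\eta)/2}\,\tilde J,\qquad \tilde J_{mn}=e^{-\beta|\lambda_{mn}-\eta|/2}J_{mn}.$$

The operator $\tilde J$ is the average of the isometries $e^{it(H-E_i-\eta)}Je^{-itH_{ph}}$ over a Cauchy distribution of $t$. Thus $\|\tilde J\|\le1$, and $XX^\dagger\le e^{\beta(E_i+\eta)}(Z/Z_{ph})\rho$.

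The Peierls–Bogoliubov inequality gives $Ze^{\beta\langle V\rangle}\le{\rm Tr}\,e^{-\beta(H-V)}\le dZ_{ph}$. By (3) and Lemma 2, $|\langle V\rangle|\le2g\sqrt{2K}\le\kappa\omega$. ∎

*Proof of Theorem 1.* Let $X_t=e^{-iHt}X$. The Gibbs state is stationary, so $X_tX_t^\dagger\le M\rho$ at all times. Since $\eta+3\kappa\omega\le\omega$, Lemma 2 gives

$$\|(N+1)^{1/2}\Theta_{E_*}X_t\|_2^2\le C\vartheta,\qquad \|\Theta_{E_*-\Omega}\,b(v_a)X_t\|_2^2\le C\vartheta, \tag{17}$$

and also $\|b(v_a)X_t\|_2^2\le2M$.

Put $y(t)=\|\Pi_QX_t\|_2^2$. The only part of $H$ which does not commute with $\Pi_Q$ is $B$, so

$$|\dot y|\le2\,|(X_t,(\Pi_P+\Theta_{E_*})B\,\Pi_QX_t)|.$$

We insert (10). The terms containing $\Pi_P$ are controlled by (14). The terms containing $\Theta_{E_*}b(u_a)\Pi_Q$ or $\Theta_{E_*}b^\dagger(u_a)(1-\Theta_{E_*-\Omega})$ are controlled by (12). Each of them is at most $Cw\zeta\sqrt M\le Cw\vartheta$. The remaining terms are

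$$t_a\left(b(u_a)\Theta_{E_*}X_t,\ \Pi_Q\Theta_{E_*-\Omega}\,b(v_a)X_t\right),$$

and these are at most $Cw\vartheta$ by (17). Hence $y(t)\le y(0)+Cwt\vartheta$. Finally,

$$\sqrt{N_Q(t)}\le\|X-X_0\|_2+\|Q\Pi_P\|+\sqrt{y(t)}+\|\Theta_{E_*}X_t\|_2,$$

$$\sqrt{y(0)}\le\|X-X_0\|_2+\|P\Pi_Q\|.$$

The terms without $\vartheta$ add up to at most $(2\sqrt3\,g+4.2s)/\eta\le17(g/\eta)\sqrt{E_*/\omega}$. ∎

*The activation energy.* Points on rungs of the two ladders with $n$ and $n'$ phonons are at least $\delta-(n+n')w$ apart. A pair of points violating the separation would lie below $E_*+2\omega$, where $n,n'\le(E_*+2\omega)/(\omega-w)$. The ladders are therefore $\eta$-separated up to $E_*$ whenever

$$E_*+2\omega\le\frac{(\omega-w)(\delta-\eta)}{2w}. \tag{18}$$

Suppose that, in addition to the conditions on $g$ and $w$ in Theorem 1, $8w\le\kappa\delta$ and $g\le\kappa\sqrt{\delta w}/25$. Take $\eta=\kappa\delta$ and equality in (18). The first term of (6) is then below $1/2$. The first time $\tau$ at which $N_Q$ reaches $1/2$ consequently obeys $1+w\tau\ge1/(C\vartheta)$, and

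$$\liminf_{T\to0}\ k_BT\ln(w\tau)\ \ge\ (1-4\kappa)\,\frac{\omega\delta}{2w}-E_i-3\omega, \tag{19}$$

whenever the right-hand side is positive. The bound is uniform in the volume.

The leading term has a simple meaning. A transition which absorbs $m$ phonons and emits $m'$ phonons conserves energy only if $(m+m')w\ge\delta$. In a narrow band this requires about $\delta/2w$ thermal phonons, of total energy $\omega\delta/2w$. Since $\kappa$ may be taken small, Eq. (19) shows that at weak coupling the sum of all orders does not lower this threshold in the leading order.

If instead $w$ is small at a fixed $g\le\delta/68$, one may take $\eta=\delta/2$ and $E_*=\omega(\delta/68g)^2$. The activation energy in the bound then scales as $\omega\delta^2/g^2$.

## IV. An analytical bound for dispersionless phonons

For $w=0$, which is the case of Ref. [3], no restriction on the coupling or the temperature is needed.

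**Theorem 2.** *If $w=0$ and $\delta>0$, then for all $g$, $T$ and $t$*

$$\sqrt{N_Q(t)}\le\frac{\pi g}{\omega\sin(\pi\delta/\omega)}\left[1+\sqrt{1+2\nu}+2\sqrt{K\nu+\frac{E_i}\omega}+\frac{4g}\omega\right]. \tag{20}$$

*Proof.* Let $\theta=2\pi/\omega$ be the phonon period. The operator $U=e^{-i\theta H}$ is conserved. Its uncoupled counterpart $U_0=e^{-i\theta(H-V)}=e^{-i\theta H_e}$ acts on the electron alone. Put $\lambda=e^{-i\theta E_i}$, and let now $X_t=e^{-iHt}X_0$.

On the range of $Q$ one has $|U_0-\lambda|\ge2\sin(\pi\delta/\omega)$. The norm $\|(U-\lambda)X_t\|_2$ is constant in time, and $U_0X_0=\lambda X_0$. Therefore

$$2\sin(\pi\delta/\omega)\sqrt{N_Q(t)}\le\|(U_0-\lambda)X_t\|_2\le\|(U-U_0)X_0\|_2+\|(U-U_0)X_t\|_2.$$

We use Duhamel's formula, with the uncoupled propagator acting on $X_0$ in the first term and the full propagator acting on $X_t$ in the second. The right-hand side is then at most

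$$\theta g\sqrt{1+2\nu}+\theta\sup_{t'}\|VX_{t'}\|_2.$$

Let $N$ now count the phonons in the $K$ modes $f_a$, and let $n$ be its mean value at time $t'$. For $w=0$ the operator $H_e+\omega N+V$ is conserved. With (3) this gives $\omega n\le E_i+K\nu\omega+2g\sqrt n$, and hence

$$\sqrt n\le\sqrt{K\nu+E_i/\omega}+2g/\omega.$$

The inequality $\|VX_{t'}\|_2\le g(1+2\sqrt n)$ completes the proof. ∎

Away from the resonances, the transferred population is thus of order $g^2/\delta^2$ forever. This order cannot be improved. The Jaynes–Cummings model is a special case of (2), and its population oscillates with the amplitude $4g^2/(\delta^2+4g^2)$ at $T=0$.

## V. Numerical values for GaAs

The constants in (6) and (20) are too large to be useful at the coupling strength of GaAs. For the model of Ref. [3], which keeps two levels of a cubic dot and has $w=0$, a sharper argument is available.

In the notation of that paper the coupling constants are $\alpha_{mn}=\sum_{\bf q}|A_q|^2|\Phi(m,n,{\bf q})|^2$. Here $A_q$ is the Fröhlich amplitude and $\Phi(m,n,{\bf q})$ is the Fourier transform of $\psi_m\psi_n$. Let $\alpha_z$ be the same sum formed with $\Phi(1,1,{\bf q})-\Phi(0,0,{\bf q})$. The level spacing, including the diagonal polaron shifts, is

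$$\Delta=E_1+(\alpha_{00}-\alpha_{11})/\omega.$$

**Theorem 3.** *Let $(k-1)\omega<\Delta<k\omega$ and $A=\Delta-\omega-\alpha_z/\omega>0$. Choose $\sigma>0$ such that*

$$\sigma<\min\{\Delta-(k-1)\omega,\ k\omega-\Delta\},\qquad (\omega-\sigma)(k\omega-\Delta-\sigma)\ge\alpha_{01}(1+\sqrt k)^2. \tag{21}$$

*Put $r=\sqrt{\alpha_{01}}/A$, and suppose that*

$$\varphi=\sqrt{\frac{\alpha_{11}}{\omega^2}+r^2}+r+2\arcsin\frac{r\sqrt{3\alpha_{01}+\alpha_z}}\sigma<\frac\pi2. \tag{22}$$

*Then $N_1(t)\ge(1-e^{-\beta\omega})^2\cos^2\varphi$ for all $t$.*

*Proof.* By reflection symmetry, the mode $b_1$ which drives the transition is orthogonal to the diagonally coupled modes. Of these, only the mode $b_2$ belonging to the difference of the two form factors affects the electron [4]. After the other modes and a constant are dropped,

$$H=|1\rangle\langle1|\,\omega\mathcal N_1+|0\rangle\langle0|\,(\omega\mathcal N_0-\Delta)+\sqrt{\alpha_{01}}\,\big(|0\rangle\langle1|+|1\rangle\langle0|\big)(b_1+b_1^\dagger).$$

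Here $\mathcal N_n=b_1^\dagger b_1+(b_2+c_n/\omega)^\dagger(b_2+c_n/\omega)$, with $|c_1-c_0|^2=\alpha_z$ and $|c_1|^2\le\alpha_{11}$. Let $\chi$ be the vacuum of $\mathcal N_1$, and put $\phi_0=|1\rangle\otimes\chi$.

We first count the eigenvalues near zero. Let $\mathcal S$ be the finite-dimensional space of states with the electron in level 0 and $\mathcal N_0<k$. On $\mathcal S$ the mean energy is below $-\sigma$.

Consider next a unit vector orthogonal to $\mathcal S$ and to $\phi_0$. Let its components in the levels 1 and 0 have norms $p_1$ and $p_0$. Their mean phonon numbers $\mathcal N_1$ and $\mathcal N_0$ are $m\ge1$ and $n\ge k$. Since $b_1^\dagger b_1\le\mathcal N_0,\mathcal N_1$, the mean energy of the vector is at least

$$p_1^2\,m\omega+p_0^2\,(n\omega-\Delta)-2p_0p_1\sqrt{\alpha_{01}}\,(\sqrt m+\sqrt n).$$

This is at least $\sigma$ if $\alpha_{01}(\sqrt m+\sqrt n)^2\le(m\omega-\sigma)(n\omega-\Delta-\sigma)$. The ratio of the left side to the right side decreases in both $m$ and $n$, so (21) is sufficient. By the min–max principle, $H$ has at most one eigenvalue in $(-\sigma,\sigma)$, counted with multiplicity.

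Now put $\xi=|0\rangle\otimes b_1^\dagger\chi$. Direct calculation gives

$$H\phi_0=\sqrt{\alpha_{01}}\,\xi,\qquad H\xi=-A\xi+\xi',\qquad \|\xi'\|^2=3\alpha_{01}+\alpha_z.$$

The vector $\phi'=\phi_0+r\xi$ thus satisfies $H\phi'=r\xi'$. By the spectral theorem, an eigenvector $\phi$ with eigenvalue in $(-\sigma,\sigma)$ exists, and the angle between the rays $\phi$ and $\phi'$ is at most $\arcsin(r\|\xi'\|/\sigma)$.

The angle between $\phi'$ and $\phi_0$ is at most $r$. The angle between $\phi'$ and $\psi(0)=|1\rangle\otimes|{\rm vac}\rangle$ has the cosine $e^{-|c_1|^2/2\omega^2}(1+r^2)^{-1/2}$. Since $\cos x\le e^{-x^2/2}$ on $[0,\pi/2]$, this angle is at most the first term of (22).

The angle between $\psi(t)$ and $\phi$ is constant in time. By the triangle inequality, the angle between $\psi(t)$ and $\phi_0$ never exceeds $\varphi$. Finally, the vacuum of the two modes has the weight $(1-e^{-\beta\omega})^2$ in the thermal state, and the other components contribute non-negatively to $N_1$. ∎

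For GaAs we take $\omega=36.2$ meV, the effective mass $0.067\,m_e$, and the dielectric constants $12.9$ and $10.9$. Upper bounds on the coupling constants are derived in Appendix B. Substituting them into (21) and (22) gives Table I.

**Table I.** Bounds for the cubic GaAs dot. The entries for the $\alpha$'s (in meV²), $r$ and $\varphi$ are upper bounds. The last two columns are lower bounds on $N_1(t)$, valid for all $t$.

| $\Delta/\omega$ | $\alpha_{01}$ | $\alpha_z$ | $\alpha_{11}$ | $\sigma$ (meV) | $r$ | $\varphi$ | 77 K | 300 K |
|---|---|---|---|---|---|---|---|---|
| 1.5 | 19.2 | 12.3 | 80.5 | 13.2 | 0.247 | 0.92 | 0.36 | 0.20 |
| 2.5 | 24.7 | 15.8 | 103.5 | 10.8 | 0.093 | 0.56 | 0.71 | 0.40 |
| 3.5 | 29.1 | 18.6 | 122.1 | 8.6 | 0.060 | 0.52 | 0.74 | 0.42 |

At 77 K the Boltzmann population of the upper level is below $10^{-3}$ in all three cases. These spacings lie in the range for which Ref. [3] reports relaxation within tens of picoseconds or less. In the exact dynamics of the same model the electron never equilibrates there, so the Markovian rate cannot be read as an inverse relaxation time.

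To sum up, the phonon bottleneck survives to all orders in a weak Fröhlich coupling. It is permanent for dispersionless phonons, and a narrow phonon band can open it only by thermal activation. Only upper bounds on the relaxation have been proved, and the true lifetime may be longer than (19) requires. Theorem 1 also needs all coupled modes to lie in the narrow band. Anharmonicity, acoustic phonons and electronic continuum states are outside the model. Where the theorems apply, fast relaxation away from resonance must come from such additional mechanisms, in agreement with the polaron-decay picture [7].

## Appendix A: Equilibrium averages

This Appendix proves Lemma 2. The idea is to bound $z$ in terms of $a$ by the equilibrium (KMS) condition, and $a$ in terms of $z$ by the energy–entropy inequality [15]. Put $x=e^{-\beta(\omega-w)}\le1/2$, so that $\nu=x/(1-x)$.

*The KMS relation.* One has $[H,b(v)]=-b(hv)-\sum_a(v,f_a)S_a$. For a normalized mode $v$, we differentiate $e^{-\lambda H}b(e^{-\lambda h}v)e^{-(\beta-\lambda)H}$ with respect to $\lambda$ and integrate from $0$ to $\beta$. The result is

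$$\langle Yb(v)\rangle=\langle b(e^{-\beta h}v)Y\rangle-\int_0^\beta d\lambda\sum_a(e^{-\lambda h}v,f_a)\,{\rm Tr}\left[\rho^{\lambda/\beta}S_a\rho^{1-\lambda/\beta}Y\right]. \tag{A1}$$

The eigenvalues of $\rho$ obey $\rho_m^c\rho_n^{1-c}\le c\rho_m+(1-c)\rho_n$ for $0\le c\le1$. By the Schwarz inequality the trace is therefore at most $\|S_a\|\,[Y]$ in modulus, where $[Y]^2=\max\{\langle Y^\dagger Y\rangle,\langle YY^\dagger\rangle\}$. The integral in (A1) is then at most $g[Y]/(\omega-w)\le[Y]/49$.

If $v$ is an outer mode, $(v,(h-\omega)^jf_a)=0$ for $j<2L$. (A similar cancellation is used for impurity models in Ref. [16].) Expanding $e^{-\lambda(h-\omega)}$ bounds the integral in this case by

$$g[Y]\sum_{j\ge2L}\frac{w^j}{\omega^{j+1}}\le\left(\frac w\omega\right)^{2L}[Y]. \tag{A2}$$

Let $\bar n$ be the largest value of $\langle b^\dagger(v)b(v)\rangle$ over all normalized modes. With $Y=b^\dagger(v)$, Eq. (A1) gives $\bar n\le x(1+\bar n)+\sqrt{1+\bar n}/49$. Hence $\bar n\le2$, which is the first statement of the lemma. It follows that $z(E)^2\le2$ and $a(E)^2\le1+2D$.

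*The bound on $z$.* Let $E\le E_*$, and write $a=a(E)$, $z=z(E)$ and $z_-=z(E-\Omega)\ge z$. If there are no outer modes, $z=0$. Otherwise we use (A1) and (A2) with the maximizing outer mode $v$ and with $Y=\Theta_Eb^\dagger(v)$:

$$z^2\le|\langle b(e^{-\beta h}v)\,\Theta_E\,b^\dagger(v)\rangle|+C\zeta.$$

Split $e^{-\beta h}v=v'+v''+v'''$, where $v'\perp\mathcal K$, $v''\in\mathcal K\ominus\mathcal K_L$ and $v'''\in\mathcal K_L$. Each part has norm at most $x$.

The outer operators commute with $\Theta_E$. After normal ordering, $v'$ therefore contributes at most $x(a^2+z^2)$.

The part $v''$ contributes $(b(v)\Psi,\,b(v'')\Theta_E\Psi)$. By (12), the projector $\Theta_{E-\Omega}$ can be inserted in this product with an error $C\zeta$. The contribution is thus at most $xaz_-+C\zeta$.

Since $(h-\omega)^jv\perp\mathcal K_L$ for $j\le L$, the last part obeys

$$\|v'''\|\le e^{-\beta\omega}\sum_{j>L}\frac{(\beta w)^j}{j!}\le\left(\frac w\omega\right)^L.$$

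By (9) it contributes at most $C\zeta$. Altogether $z^2\le\nu(a^2+az_-)+C\zeta$, and so

$$z\le\sqrt\nu\,(a+z_-/2)+C\sqrt\zeta. \tag{A3}$$

*The bound on $a$.* Jensen's inequality in the eigenbasis of $H$ gives the energy–entropy inequality

$$\langle RR^\dagger\rangle\ge\langle R^\dagger R\rangle\exp\left(-\beta\,\frac{\langle R^\dagger[H,R]\rangle}{\langle R^\dagger R\rangle}\right).$$

Let $\phi_j$ be the eigenvectors of $H_{in}$, with eigenvalues $\epsilon_j$, projectors $P_j$ and weights $p_j=\langle P_j\rangle$. We choose $R=|0,{\rm vac}\rangle\langle\phi_j|$, which resets the dot and the inner modes and leaves the outer modes alone. Both $H_{in}$ and $B$ have zero expectation in $|0,{\rm vac}\rangle$, so

$$\langle R^\dagger[H,R]\rangle=-\epsilon_jp_j-\langle P_jB\rangle.$$

Since $\langle RR^\dagger\rangle\le1$, it follows that $\beta\epsilon_jp_j+p_j\ln p_j\le-\beta\langle P_jB\rangle$. We use $p\ln p\ge-cp-e^{-c}$ with $c=(1-\kappa)\beta\epsilon_j-\kappa\beta\omega$, and sum over $\epsilon_j>E$:

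$$\kappa\,\langle\Theta_E(H_{in}+\omega)\rangle\le\frac{G(E)}\beta+|\langle\Theta_EB\rangle|,\qquad G(E)=e^{\kappa\beta\omega}\sum_{\epsilon_j>E}e^{-(1-\kappa)\beta\epsilon_j}. \tag{A4}$$

By (12), and up to errors $C\zeta$, the two kinds of terms in $\langle\Theta_EB\rangle$ are $t_a$ times

$$(b(u_a)\Theta_E\Psi,\ \Theta_{E-\Omega}\,b(v_a)\Psi)\qquad\text{and}\qquad(\Theta_E\,b(v_a)\Psi,\ b(u_a)\Theta_E\Psi).$$

Hence $|\langle\Theta_EB\rangle|\le2\sqrt K\,w\,az_-+Cw\zeta$, where $2\sqrt Kw\le0.4\kappa\omega$. By (11), the left-hand side of (A4) is at least $0.9\kappa\omega a^2$. With $\beta\omega\ge1$ we obtain $a^2\le CG(E)+az_-/2+C\zeta$, and so

$$a\le C\sqrt{G(E)}+z_-/2+C\sqrt\zeta. \tag{A5}$$

*Solution of the recursion.* Put $\gamma=(1.2/\omega)\ln(20K\beta\omega)$ and $\beta'=(1-2\kappa)\beta-\gamma$. The assumption $\vartheta<1$ implies $\beta'>0$. Equation (11) and the min–max principle give

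$$\sum_je^{-(\gamma+\kappa\beta)\epsilon_j}\le d\,e^{\kappa\beta\omega}\left(1-e^{-0.9\gamma\omega}\right)^{-D}\le d\,e^{\kappa\beta\omega+E_*/\omega}.$$

The last step uses $e^{-0.9\gamma\omega}\le1/(20K\beta\omega)$ and $D\le10K\beta E_*$. Consequently, for all $E$,

$$G(E)\le\mathcal Z\,e^{-\beta'E},\qquad \mathcal Z=d\,e^{2\kappa\beta\omega+E_*/\omega}.$$

Equations (A3) and (A5) now combine into

$$z(E)\le\sqrt\nu\left[C\sqrt{\mathcal Z}\,e^{-\beta'E/2}+z(E-\Omega)\right]+C\sqrt\zeta,\qquad E\le E_*.$$

Let $W=\sup_{E\le E_*}z(E)\,e^{\beta'(E+\Omega)/2}$, which is finite because $z$ is bounded. We have

$$\nu e^{\beta'\Omega}\le2e^{-\gamma\omega}\le\tfrac14,\qquad \zeta e^{\beta'(E_*+\Omega)}\le1.$$

Thus $W\le W/2+C\sqrt{\mathcal Z}$, and $z(E_*-\Omega)^2\le C\mathcal Ze^{-\beta'E_*}$. By (A5) the same bound holds for $a(E_*)^2$. Since $1+\gamma\omega\le2\ln(20K\beta\omega)$, Eq. (16) follows. ∎

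## Appendix B: Coupling constants

Lengths are measured in units of the side $\ell$ of the cube. Each constant $\alpha$ belongs to a density $n({\bf r})$. Let $F(q)$ be the angular average of the squared modulus of its Fourier transform. In a large crystal

$$\alpha=\frac{e^2\omega}{8\pi\varepsilon_0\bar\varepsilon\,\ell}\,I,\qquad I=\frac2\pi\int_0^\infty F\,dq,\qquad \frac1{\bar\varepsilon}=\frac1{10.9}-\frac1{12.9}.$$

Parseval's identity gives $\int Fq^2dq=2\pi^2R$, where $R=\int n^2d^3r$. Suppose that $F\le cq^p$. Under these two constraints, $I$ is largest when $F=cq^p$ up to a cutoff $q_0$ and $F=0$ beyond it. Hence

$$I\le\frac{2c\,q_0^{p+1}}{\pi(p+1)},\qquad q_0^{p+3}=\frac{2\pi^2(p+3)R}c. \tag{B1}$$

All three densities have the form $n_x(x)\cdot2\sin^2\pi y\cdot2\sin^2\pi z$. If $n_x$ has zero integral, an integration by parts gives $F\le\Lambda^2q^2/3$, where $\Lambda=\int_0^1dx\,|\int_0^xn_x|$. The three cases are as follows.

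- For $\alpha_{01}$: $n_x=\cos\pi x-\cos3\pi x$, $R=9/4$ and $\Lambda=16/9\pi^2$, so $I\le0.89$.
- For $\alpha_z$: $n_x=\cos2\pi x-\cos4\pi x$, $R=9/4$ and $\Lambda=1/\pi^2$, so $I\le0.57$.
- For $\alpha_{11}$: $n_x=2\sin^22\pi x$, $R=27/8$ and $F\le1$, so $I\le3.73$.

The level spacing is $E_1=3\pi^2/2m\ell^2$. With energies in meV this gives

$$\alpha_{01}\le2.55\sqrt{E_1},\qquad \alpha_z\le1.63\sqrt{E_1},\qquad \alpha_{11}\le10.7\sqrt{E_1}.$$

Finally, $E_1\le\Delta+\alpha_{11}/\omega$ implies $\sqrt{E_1}\le7.52$, $9.67$ and $11.41$ for the three rows of Table I.

## References

[1] U. Bockelmann and G. Bastard, Phys. Rev. B **42**, 8947 (1990); H. Benisty, C. M. Sotomayor-Torrès and C. Weisbuch, Phys. Rev. B **44**, 10945 (1991).

[2] T. Inoshita and H. Sakaki, Phys. Rev. B **46**, 7260 (1992); **56**, R4355 (1997).

[3] K. Král and Z. Khás, arXiv:cond-mat/0103061; see also Phys. Rev. B **57**, R2061 (1998).

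[4] T. Stauber, R. Zimmermann and H. Castella, Phys. Rev. B **62**, 7336 (2000), arXiv:cond-mat/0506394.

[5] *Carrier relaxation with LO phonon decay in semiconductor quantum dots*, arXiv:cond-mat/0010309.

[6] S. Hameau *et al.*, Phys. Rev. Lett. **83**, 4152 (1999).

[7] X.-Q. Li, H. Nakayama and Y. Arakawa, Phys. Rev. B **59**, 5069 (1999); O. Verzelen, R. Ferreira and G. Bastard, Phys. Rev. B **62**, R4809 (2000); T. Grange, R. Ferreira and G. Bastard, Phys. Rev. B **76**, 241304 (2007).

[8] P. Facchi, M. Ligabò and V. Viesti, *Robustness of quantum symmetries against perturbations* (2024).

[9] D. Burgarth, P. Facchi, H. Nakazato, S. Pascazio and K. Yuasa, Phys. Rev. A **103**, 032214 (2021); Z. Szabó, S. Gehr, P. Facchi, K. Yuasa, D. Burgarth and D. Lonigro, arXiv:2505.19904.

[10] I. Marvian and D. A. Lidar, Phys. Rev. Lett. **115**, 210402 (2015); X. Zhao, P. Ge, L. You and B. Wu, arXiv:2612.33559.

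[11] D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017); M. Gallone, arXiv:2604.13781.

[12] T. Rakovszky, B. Placke, N. P. Breuckmann and V. Khemani, arXiv:2412.09598; D. Gamarnik, B. T. Kiani and A. Zlokapa, arXiv:2411.04300. For unitary dynamics see Sec. 5 of arXiv:2612.20977.

[13] R. Bhatia, C. Davis and A. McIntosh, Linear Algebra Appl. **52/53**, 45 (1983); R. Bhatia, *Matrix Analysis* (Springer, 1997), Sec. VII.2.

[14] A. W. Chin, Á. Rivas, S. F. Huelga and M. B. Plenio, J. Math. Phys. **51**, 092109 (2010).

[15] G. Roepstorff, Commun. Math. Phys. **46**, 253 (1976); H. Araki and G. L. Sewell, Commun. Math. Phys. **52**, 103 (1977).

[16] J. Jiang and N. Ju, arXiv:2611.30187.
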